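\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dyn}{\mathcal{D}yn}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ov}{\overline}
\newcommand{\dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The limit of pearl necklaces\\ under parabolic implosion}
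\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a slice of cubic polynomials with a parabolic fixed point, the pearl necklace is the set of parameters for which one cycle of immediate basins contains both critical points. Ch\'eritat and Roesch asked what becomes of it under parabolic implosion, and predicted that it tends to the necklace of the family of parabolic renormalizations. We prove their prediction, for all rational rotation numbers and phases, in the following form. Compact subsets of the predicted necklace eventually lie in the perturbed necklaces, and the two domains on either side converge in the sense of Carath\'eodory. Thus every Hausdorff limit agrees with the closure of the predicted necklace once possible holes are filled. The main step is that, throughout these two domains, the Riemann maps of the immediate basins converge uniformly up to the boundary, with no assumption on the free critical orbit. We also answer their question about maps cover-equivalent to a parabolic renormalization.
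\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

When a parabolic fixed point is suitably perturbed, high iterates of the perturbed maps converge to new maps, and the limit of the Julia sets is larger than the Julia set of the limit \cite{La,Do}. Parabolic renormalization is the main tool for describing such limits \cite{Sh1,Sh2,LY}. If the parabolic point persists along a family, a similar enrichment takes place in parameter space, where it is much less understood.

The basic example is the family of cubic polynomials
\[P_{\theta,c}(z)=e^{2\pi i\theta}z\Big(1-\frac{1+c}{2c}\,z+\frac{1}{3c}\,z^2\Big),\qquad c\in\C^*,\]
whose critical points are $1$ and $c$. For rational $\theta$, the origin has one or two cycles of attracting axes. The \emph{pearl necklace} $\cN_\theta$ is the open set of $c$ for which it has one cycle and both critical points lie in the immediate basins. It is a closed chain of disks that separates $0$ from $\infty$, see \cite{BOT,Zh1,CR}. It is the parabolic counterpart of the curve found by Zakeri \cite{Za} when $\theta$ has bounded type.

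Fix irreducible fractions $p/q$ and $r=p'/q'$, choose integers with $p^*q-pq^*=1$, and let
\begin{equation}\label{eq:theta}
\theta_n=\frac{(n-r)p+p^*}{(n-r)q+q^*}.
\end{equation}
Up to a shift of $n$, this amounts to appending the entry $n-r$ to a continued fraction expansion of $p/q$. The $\theta_n$ tend to $p/q$ from the right, and the sign of $r$ is chosen so that the associated renormalization $g_c$ of $P_{p/q,c}$ has multiplier $e^{2\pi ir}$. Approach from the left reduces to this case by complex conjugation.

Ch\'eritat and Roesch \cite{CR} showed that the first return of $g_c$ to an immediate basin is conjugate to a Blaschke product of degree $2$, $3$ or $4$. This allowed them to define a necklace $\cN$ for the family $c\mapsto g_c$. Their motivation was the following problem.

\begin{question*}[\cite{CR}, Section 1.1]
Do the necklaces $\cN_{\theta_n}$ converge, in some sense, to $\cN$?
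\end{question*}

One half of the problem is soft. A critical point that is joined to a petal by a path in the basin keeps this property under perturbation, so any limit contains $\cN$. The other half is to show that nothing more appears. A priori, the perturbed immediate basins could grow long thin arms that reach the second critical point and leave no trace in the immediate basins of $g_c$. For external rays, limits that are larger than expected do occur \cite{PZ}.

The closest earlier result is due to Zhang \cite{Zh2}. For $p/q=0$, he proves that parameters for which a critical point escapes under the Lavaurs map lie outside the limit of the central parts of the connectedness loci. This keeps the necklaces out of the escaping region, but gives no information on the remaining parameters. Buff, \'Ecalle and Epstein \cite{BEE} studied limits of degenerate parabolic parameters for quadratic rational maps. The multicritical bounds of Dudko, Luo and Zhang \cite{DLZ} concern the Zakeri locus for irrational rotation numbers, and they leave aside its enrichment at rational ones.

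\subsection{Summary of results}

We call \emph{sides} of a necklace the two components of the complement of its closure that contain punctured neighbourhoods of $0$ and $\infty$. Theorem~\ref{thm:main} states that every compact subset of $\cN$ eventually lies in $\cN_{\theta_n}$, and that every compact subset of a side of $\cN$ eventually avoids $\cN_{\theta_n}$. Hence the sides converge in the sense of Carath\'eodory, and every Hausdorff limit of the necklaces contains $\ov\cN$ and has the same two sides as $\cN$.

This is deduced from a statement in the dynamical plane, Theorem~\ref{thm:basins}. For every $c$ in a side of $\cN$, the perturbed immediate basins have degree $2$, and their Riemann maps converge uniformly on the whole disk. The second critical point is allowed to be recurrent, or to be attracted by another parabolic cycle.

One point is left open. We do not prove that $\ov\cN$ has no \emph{holes}, that is, no complementary components other than its sides. So we obtain Hausdorff convergence to $\ov\cN$ only outside such holes. We expect that there are none. For the polynomial slices themselves, the boundaries of the pearls were understood by means of puzzles \cite{Zh1}, and we do not construct a puzzle for the maps $g_c$.

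Section~\ref{sec:cover} is independent of the main theorem. It gives a positive answer to the question that closes Section~5 of \cite{CR}, on maps that have the covering properties of a parabolic renormalization.

\section{Definitions and main result}

\subsection{Parabolic renormalization}

Let $f=f_c=P_{p/q,c}$, and let $E$ be the finite set of $c$ for which $f$ has two cycles of attracting axes. Take $c\notin E$ and choose a repelling axis. Its extended repelling Fatou parametrization is an entire map $\psi$ with $\psi(w+1)=f^q(\psi(w))$. It sends some upper half-plane into the immediate basin $B$ of an adjacent attracting axis. Let $\Omega$ be the component of $\psi^{-1}(B)$ containing that half-plane, and let $\phi:B\to\C$ be an attracting Fatou coordinate of $f^q$. We set
\[R=\phi\circ\psi:\Omega\to\C,\]
and normalize $\phi$ so that $R(w)=w+r+o(1)$ as $\Im w\to+\infty$.

Write $\ee(w)=e^{2\pi iw}$. The renormalization $g=g_c$ is defined on $\ee(\Omega)\cup\{0\}$ by $g\circ\ee=\ee\circ R$ and $g(0)=0$. It is the map $R_{p'/q',+}f$ of \cite{CR}. Other choices of the axis and of $\psi$ give linearly conjugate maps. Locally in $c$, all choices can be made holomorphically.

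Shifting $n$ and $r$ by the same integer, we assume $p'\le0$. The map
\[G=R^{q'}-p'\]
is the lift of $g^{q'}$ that is asymptotic to the identity at $+i\infty$. We say that $w$ is \emph{high} when $\Im w$ is large.

\subsection{Virtual basins}

Let $\cU$ be the set of components of $\ee^{-1}(A)$, where $A$ ranges over the immediate basins of $g$ at $0$. The map $R$ permutes $\cU$, and $G(U)=U$ for $U\in\cU$. The sets $f^i(\psi(U))$, with $U\in\cU$ and $0\le i<q$, are the \emph{virtual basins}. We call their union the \emph{flower}. Under $f$, they form bi-infinite \emph{chains}, one for each immediate basin of $g$.

We use the following results of \cite{CR} (Sections 2.2, 4 and 5, and Appendix~C).

\begin{proposition}\label{prop:CR}
Let $c\notin E$.
\begin{enumerate}
\item The sets $\Omega$ and $\dom g$ are simply connected. The maps $\psi:\Omega\to B$, $\phi:B\to\C$ and $R:\Omega\to\C$ are branched coverings, so they have no asymptotic value. A point $w$ is critical for $R$ if and only if some $f^i(\psi(w+j))$, $0\le i<q$, $j\in\Z$, is critical for $f$.
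\item The map $g^{q'}$ is not the identity. The elements of $\cU$ and the virtual basins are simply connected. The virtual basins are pairwise disjoint, and $f$ maps each of them properly onto the next one in its chain.
\item For $U\in\cU$, the map $R:U\to R(U)$ is proper. Its degree is the product of the degrees of $f$ along the chain of $\psi(U)$. If the members of this chain that precede $\psi(U)$ contain no critical point, then $\psi$ is injective on $U$.
\item Each cycle of immediate basins of $g$ has a critical point of $f$ in one of its chains.
\end{enumerate}
\end{proposition}

In particular $g$ has one or two cycles of attracting axes. Let $E'$ be the set of $c\notin E$ for which it has two. Put $\omega_1=1$, $\omega_2=c$, and
\[\cO_j=\{c\notin E\cup E' \mid \omega_j\text{ belongs to the flower}\}.\]
Then $\cO_1\cup\cO_2=\C^*\setminus(E\cup E')$.

\begin{definition}
The necklace of the family $g_c$ is $\cN=\cO_1\cap\cO_2$.
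\end{definition}

By Proposition~\ref{prop:CR}, this is the set of $c\notin E\cup E'$ such that $g^{q'}$ has degree greater than $2$ on its immediate basins, which is the definition in \cite{CR}.

When $|c|$ is large, the critical point $c$ escapes to infinity under $P_{\theta,c}$ for every real $\theta$. Indeed the critical value has modulus about $|c|^2/6$, and all points with $|z|\ge10|c|$ escape. Moreover $z\mapsto z/c$ conjugates $P_{\theta,c}$ to $P_{\theta,1/c}$. So all our necklaces lie in a fixed compact subset of $\C^*$ and are invariant under $c\mapsto1/c$. We denote by $\cW_0$ and $\cW_\infty$ the components of $\C^*\setminus\ov\cN$ containing punctured neighbourhoods of $0$ and $\infty$. We will see that they are distinct.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $p/q$ and $r$ be any rational numbers, and let $\theta_n$ be given by \eqref{eq:theta}.
\begin{enumerate}
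\item Every compact subset of $\cN$ is contained in $\cN_{\theta_n}$ for all large $n$.
\item Every compact subset of $\cW_0\cup\cW_\infty$ is disjoint from $\ov{\cN_{\theta_n}}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The sides of $\cN_{\theta_n}$, completed by the base points $0$ and $\infty$, converge to those of $\cN$ in the sense of Carath\'eodory. Every Hausdorff limit $\mathcal L$ of a subsequence of $\ov{\cN_{\theta_n}}$ satisfies
\[\ov\cN\subset\mathcal L\subset\C^*\setminus(\cW_0\cup\cW_\infty).\]
\end{corollary}

\begin{proof}
The two inclusions restate the theorem. A connected compact subset of $\cW_\infty\cup\{\infty\}$ containing $\infty$ eventually lies in the corresponding side of $\cN_{\theta_n}$. A point of $\partial\cW_\infty\cap\C$ belongs to $\ov\cN$, so it is a limit of points of $\cN_{\theta_n}$. This is Carath\'eodory convergence. The other side is symmetric.
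\end{proof}

The second point of Theorem~\ref{thm:main} comes from the next result. Let
\[\beta(z)=\frac{3z^2+1}{z^2+3}.\]

\begin{theorem}\label{thm:basins}
Let $c_n\to c\in\cW_\infty$. For large $n$, the critical point $1$ belongs to an immediate basin $A_n$ of $P_{\theta_n,c_n}$, and the first return map to $A_n$ has degree $2$. The isomorphisms $k_n:\D\to A_n$ that conjugate $\beta$ to this return map converge, uniformly on $\D$, to a Riemann map of the virtual basin of $f_c$ containing $1$.
\end{theorem}

\section{Tools}

\subsection{Parabolic implosion}

Given $c_n\to c\notin E$, we write
\[f_n=P_{\theta_n,c_n},\qquad M_n=nq+q^*.\]
The next statement gathers the classical theory of perturbed Fatou coordinates. See \cite{La}, Sections~4 and~7 of \cite{Sh1}, \cite{Sh2} and \cite{Ou}. The multiplier in the last point is read from the congruence $M_n\theta_n\equiv r\,(q\theta_n-p)\bmod\Z$.

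\begin{theorem}\label{thm:implosion}
\begin{enumerate}
\item The iterates $f_n^{M_n}$ converge to $\psi\circ\phi$ locally uniformly on $B$.
\item There are holomorphic maps $\psi_n$, defined on vertical strips that exhaust $\C$, with $\psi_n(w+1)=f_n^q(\psi_n(w))$. For every $X>0$, they converge to $\psi$ uniformly on $\{|\Re w|\le X,\ \Im w\ge-X\}$. There is $Y$ such that, for large $n$, on the half-strip $\{|\Re w|\le X,\ \Im w\ge Y\}$ the map $\psi_n$ is injective, does not vanish, and tends to $0$ at $+i\infty$.
\item There are holomorphic maps $g_n\to g$ on a fixed neighbourhood of $0$, with $g_n(0)=0$ and $g_n'(0)=e^{2\pi ir}$. Their lifts $R_n(w)=w+r+o(1)$ satisfy $f_n^{M_n}\circ\psi_n=\psi_n\circ R_n$ on these half-strips.
\end{enumerate}
\end{theorem}

The denominator of $\theta_n$ is $q'M_n-p'q$. So the first return map to an immediate basin of $f_n$ is
\[F_n=f_n^{\,q'M_n-p'q}.\]
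Put $G_n=R_n^{q'}-p'$, which is defined on an upper half-plane. By the theorem, for every $m\ge1$,
\begin{align}
F_n\circ\psi_n&=\psi_n\circ G_n &&\text{on high half-strips, for large }n,\label{eq:high}\\
F_n^m\circ\psi_n&\longrightarrow\psi\circ G^m &&\text{locally uniformly on }\dom G^m.\label{eq:compact}
\end{align}

\subsection{Families of parabolic germs}

We need the Leau--Fatou estimates in a form that is uniform in the coordinate $w$. Here $G^{-1}$ and $G_n^{-1}$ are the inverse branches close to the identity.

\begin{lemma}\label{lem:germs}
Assume $c\notin E\cup E'$, and let $n$ be large.
\begin{enumerate}
\item For each $U\in\cU$ there are univalent maps $\ell$ and $\ell_n$ on a right half-plane, conjugating the translation by $1$ to $G$ and $G_n$. The map $\ell$ takes values in $U$, its real part is bounded, and $\Im\ell(\zeta)\to+\infty$ as $\zeta\to\infty$. We have $\ell_n\to\ell$ uniformly. We call $\ell(\{\Re\zeta>A\})$ a \emph{petal}.
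\item Choose one petal in each $U\in\cU$, invariantly under integer translations. There are $Y,\rho,C>0$ with the following property. If $\Im w>Y$ and $w$ is in none of these petals, then all iterates $G^{-m}$ and $G_n^{-m}$ are defined, univalent and $C$-Lipschitz on the disk $D(w,\rho)$. On these disks, $G_n^{-m}-G^{-m}\to0$ uniformly in $m$ and $w$. Finally, $\Im G^{-m}(w)\to+\infty$ as $m+\Im w\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_n^{q'}(u)=u+b_nu^{q'+1}+\cdots$, where $b_n$ has a non-zero limit. In the coordinate $t=-1/(q'b_nu^{q'})$ this map reads $t\mapsto t+1+O(|t|^{-1/q'})$, uniformly in $n$. Moreover $w=\frac{i}{2\pi q'}\log t$, up to a constant that converges with $n$.

The attracting Fatou coordinates converge locally uniformly, and are equal to $t(1+o(1))$ as $t\to\infty$, uniformly in $n$; see \cite{Mi,Sh2}. Taking logarithms gives the first point.

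For $Y$ large and $\rho$ small, the disks of the second point correspond to large values of $t$ with $|\arg t|\ge\pi/4$. There $|t-m|$ is comparable to $|t|+m$. The $m$-th preimage of $t$ is $(t-m)(1+o(1))$ as $|t|+m\to\infty$, uniformly in $n$. This gives the convergence when $|t|+m$ is large, and the remaining case follows from $g_n\to g$. It also shows that the images of the disks have bounded diameter in the coordinate $w$. After halving $\rho$, the Lipschitz bound follows from Cauchy's estimate.
\end{proof}

\subsection{The Blaschke model}\label{sub:model}

A parabolic map of degree $2$ on a simply connected immediate basin is conjugate there to $\beta:\D\to\D$, by a unique isomorphism (\cite{CR}, Section~4.4). The map $\beta$ is even and real, its critical value is $\beta(0)=1/3$, and $\beta(\pm1)=1$. It has two inverse branches $\beta_+$ and $\beta_-$, which send $\D\setminus[1/3,1)$ onto the upper and lower open half-disks $\D^+$ and $\D^-$.

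Let $\Phi$ be the Fatou coordinate of $\beta$ with $\Phi(0)=0$. For $A\ge0$, let $P_A$ be the forward invariant petal that $\Phi$ maps isomorphically onto $\{\Re\zeta>A\}$. We use the following closed subsets of $\D$:
\begin{itemize}
\item the left half $L=\{\Re z\le0\}$, and its upper and lower quadrants $Q^+$ and $Q^-$;
\item the sepals $S^\pm$, which are the closures of $\bigcup_{j\ge0}\beta_\pm^j(P_0\cap\D^\pm)$;
\item their mirror images $K^\pm=-S^\mp\subset Q^\pm$.
\end{itemize}
The map $\Phi$ sends $S^+$ and $S^-$ homeomorphically onto the closed upper and lower half-planes. An orbit that starts in a closed half-disk and never visits $L$ stays in that half-disk, so it starts in the corresponding sepal. Therefore
\begin{equation}\label{eq:tiles}
\ov{\D^\pm}\cap\D=S^\pm\cup\bigcup_{j\ge0}\beta_\pm^j(Q^\pm),
\qquad
Q^\pm=K^\pm\cup\bigcup_{j\ge0}t_j^\pm(Q^\mp),
\end{equation}
where $t^\pm_j=\beta_\pm\circ\beta_\mp^j$. Note that $0\in K^+\cap K^-$ and $t_j^\pm(0)\in K^\pm$.

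\subsection{Quasisymmetry}

A holomorphic motion over a disk of a subset of the sphere extends to a motion of the sphere by quasiconformal homeomorphisms \cite{Sl}. A quasiconformal homeomorphism $\chi$ of $\C$ is quasisymmetric (\cite{AIM}, Chapter~3). This means that there is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that, for distinct points $a,b,o$,
\[\frac{|\chi(a)-\chi(o)|}{|\chi(b)-\chi(o)|}\le\eta\Big(\frac{|a-o|}{|b-o|}\Big).\]

\section{Proof of the main theorem}

\subsection{Outline of the proof}

We first show that compact subsets of the flower persist. This gives the first point of Theorem~\ref{thm:main}, and shows that $g^{q'}$ has degree $2$ on its immediate basins throughout $\cW_\infty$. So these basins move holomorphically there.

For large $|c|$, the map $g$ has a single critical value, and its inverse branches contract a hyperbolic metric. For other parameters in $\cW_\infty$ this argument fails, since the second critical orbit is not controlled. We transport the contraction by the holomorphic motion instead. The motion distorts sizes differently at different places, so we measure the contraction with disks whose radius varies from point to point.

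Finally we build the Riemann map of the perturbed basin by pulling back a petal. The contraction shows that each backward orbit of the perturbed map follows a backward orbit of $G$. The perturbed basin is thus exhausted without ever meeting the second critical point.

The idea of carrying a degree two structure inwards from the escape region by a holomorphic motion was used for quadratic-like restrictions of cubic polynomials by Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT}. Here there is no such restriction around the immediate basin, since it reaches the boundary of $\dom g^{q'}$.

\subsection{Persistence of the flower}

\begin{lemma}\label{lem:persist}
Let $c\notin E\cup E'$, let $c_n\to c$, and let $K$ be a compact subset of the flower of $f_c$. For large $n$, the set $K$ is contained in the flower of $f_{c_n}$, and also in a single cycle of immediate basins of $f_n$.
\end{lemma}

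\begin{proof}
We begin with the second claim. Let $U\in\cU$ and $\Pi_n=\ell_n(\{\Re\zeta>A\})$, with $A$ large. By \eqref{eq:high}, the connected open set $\psi_n(\Pi_n)$ is forward invariant under $F_n$, and its orbits tend to $0$ without landing on it. So it lies in an immediate basin $A_n(U)$. The maps $f_n^q$ and $f_n^{M_n}$ send $A_n(U)$ to $A_n(U+1)$ and $A_n(R(U))$. Since $g$ has one cycle of axes, any given finite collection of these basins lies in one cycle for large $n$.

Let $K'\subset U$ be compact and connected, and assume that it meets the petal $\ell(\{\Re\zeta>A\})$. Some iterate $G^m$ sends $K'$ into that petal. By \eqref{eq:compact}, $F_n^m(\psi_n(K'))\subset\psi_n(\Pi_n)$ for large $n$. So $\psi_n(K')$ is a connected subset of the basin that meets $A_n(U)$, and it lies in $A_n(U)$. By Hurwitz's theorem, a compact subset of $f^i(\psi(U))$ is contained in $f_n^i(\psi_n(K'))$ for a suitable $K'$ and all large $n$. This proves the second claim.

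The first claim follows in the same way. The maps $\psi$ and $G^m$ associated to $f_{c_n}$ converge near $K'$, and so do the petals.
\end{proof}

So $\cO_1$, $\cO_2$ and $\cN$ are open. If $c_n\to c\in\cN$, both critical points of $f_n$ eventually lie in one cycle of immediate basins. There is then no second cycle, since it would contain a critical point. Hence $c_n\in\cN_{\theta_n}$. This proves the first point of Theorem~\ref{thm:main}.

\begin{lemma}
The sets $E$ and $E'$ are contained in $\ov\cN$.
\end{lemma}

\begin{proof}
The set $E'$ is locally the zero set of a holomorphic function, and it contains no large $c$. So it is discrete in $\C^*\setminus E$.

Suppose that $c_0\in E'\setminus\ov\cN$, and let $\Delta$ be a small disk around $c_0$. The open sets $\cO_1$ and $\cO_2$ partition $\Delta\setminus\{c_0\}$, so one of them, $\cO_j$, contains it. At $c_0$ both critical points are in the flower. Thus, for all $c\in\Delta$, the critical value of $g_c$ that comes from $\omega_j$ lies in an immediate basin. Its orbit $u_m(c)$ is holomorphic on $\Delta$. On a small circle around $c_0$, where there are $q'$ attracting axes, the functions $m\,u_m(c)^{q'}$ are uniformly bounded. At $c_0$ there are $2q'$ axes, so $|u_m(c_0)|$ is comparable to $m^{-1/(2q')}$. This contradicts the maximum principle.

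If $c_0\in E\setminus\ov\cN$, a punctured disk around $c_0$ avoids $\ov\cN$, hence $E'$. So it lies in some $\cO_j$. The same argument applies to the functions $m\,(f_c^m(\omega_j))^q$.
\end{proof}

By connectedness, $\cW_\infty\subset\cO_1\setminus\cO_2$ and $\cW_0\subset\cO_2\setminus\cO_1$. In particular the two sides are distinct.

\medskip

From now on $c\in\cW_\infty$. We choose the repelling axis so that $1\in B$, and we let $U\in\cU$ be the element with $1\in\psi(U)$. These choices are unique up to a translation of the coordinate $w$. By Proposition~\ref{prop:CR}, $\psi$ is injective on $U$ and $G:U\to U$ has degree $2$. Let
\[h=h_c:\D\to U,\qquad G\circ h=h\circ\beta,\]
be the conjugacy. We have $\psi(h(0))=1$. On $U$, the map $G$ factors through $f\circ\psi$, which already has degree $2$. Hence
\begin{equation}\label{eq:even}
f\circ\psi\circ h(-z)=f\circ\psi\circ h(z).
\end{equation}

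We record two elementary facts. First, a connected subset of $U$ that is high enough has bounded real part, since it avoids the petals of the translates of $U$.

Second, $\Im w$ is bounded below on $\Omega$. Indeed $\psi$ sends a lower half-plane into an immediate basin, so this half-plane either avoids $\Omega$ or is contained in it. In the latter case the simply connected set $\dom g$ would be $\C$, and $\psi$ would be bounded.

\subsection{When the second critical point escapes}

The following proposition is classical in spirit; compare \cite{La,LY}.

\begin{proposition}\label{prop:base}
Assume that the critical point $c$ escapes to infinity.
\begin{enumerate}
\item The map $h$ extends continuously to $\ov\D\setminus\{1\}$, and $\Im h(z)\to+\infty$ as $z\to1$.
\item There are $s_0,C_0>0$ and $\kappa<1$ with the following property. Let $t$ be a composition of the branches $\beta_\pm$, and let $z\in L$ with $t(z)\in L$. Assume that the corresponding backward orbit visits $L$ at least $m$ times after $z$. Then $t$ is defined on $h^{-1}(D(h(z),s_0))$, and for $\tilde z$ in this set,
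\[|h(t(\tilde z))-h(t(z))|\le C_0\,\kappa^m\,|h(\tilde z)-h(z)|.\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. A slit plane.} The critical values of $R$ and their orbits form the closed discrete set $\cP=\{R^l(h(0))\mid l\ge1\}+\Z$. Let $\Sigma$ be the union of the arcs $R^l\circ h([0,1))$, $1\le l\le q'$, and of their integer translates. There is one such arc in each element of $\cU$, and it tends to $+i\infty$. The one in $U$ is $h([1/3,1))$. We have $\cP\subset\Sigma$ and $R(\Sigma)\subset\Sigma$. The complement $\Lambda=\C\setminus\Sigma$ is connected and simply connected. So there are univalent inverse branches $\tau_\pm:\Lambda\to\Lambda$ of $G$ with $\tau_\pm\circ h=h\circ\beta_\pm$.

\emph{2. The sepals and their mirror images.} We claim that $\Im h(z)\to+\infty$ as $z\to1$ in $S^+$. Put $\zeta=\Phi(z)$. For $\Re\zeta$ large, this is the first point of Lemma~\ref{lem:germs}. For $\Im\zeta\ge A'$ with $A'$ large, it follows from the second point by iterating $G^{-1}$. There remain the points with $\Re\zeta\le-1$ and $0\le\Im\zeta\le A'$. They are at bounded hyperbolic distance in $\D$ from the points with coordinate $\Re\zeta+iA'$, because $\beta_+$ is a self-map of $\D^+$. As $U$ is disjoint from $U+1$, its hyperbolic metric dominates a multiple of the Euclidean one. The claim follows. The same holds on $S^-$.

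Consequently $\psi\circ h(z)\to0$ as $z\to1$ in $S^+\cup S^-$. By \eqref{eq:even} and connectedness, $\psi\circ h(z)$ tends to a preimage $0'$ of $0$ as $z\to-1$ in $K^+\cup K^-$. We have $0'\ne0$, since $\psi\circ h$ is injective and $f$ is injective near $0$. So $0'$ is not in the closure of the postcritical set of $f$, and $\psi:\C\to\C$ is a covering over a disk around $0'$. Hence $h(z)$ has a limit $x$ with $\psi(x)=0'$. Note that $x\in\Lambda\setminus\Omega$. Thus $h(K^\pm)$ is relatively compact in $\Lambda$.

\emph{3. The imaginary part is bounded on $h(L)$.} The map $\beta$ sends the vertical diameter of $\D$ to $(-1,1/3]$. So $h$ sends it to an arc with endpoints $\tau_\pm(x)$, and these are not in $\dom G^2$. The component of $\dom G^2$ containing $U$ contains an upper half-plane. It is simply connected, because $\Omega$ is (\cite{CR}, Section~3.5). Our arc is a crosscut of this component, and the images of the two open halves of $\D$ lie on opposite sides of it. A high half-plane avoids the arc and meets the image of the right half. So it avoids $h(L)$. The lower bound holds on all of $\Omega$.

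\emph{4. Contraction.} It follows that $h(L)$ is at positive distance from $\Sigma$, and is relatively compact in $\C\setminus\cP$ modulo $\Z$. The map $G$ is a covering from $G^{-1}(\C\setminus\cP)$, a proper $\Z$-periodic subset of $\C\setminus\cP$, onto $\C\setminus\cP$. So it expands the hyperbolic metric of $\C\setminus\cP$, and does so by a factor at least $1/\kappa>1$ on $h(L)$. There this metric is comparable to the Euclidean one. If $z$, $t$, $m$ are as in the statement and $\tau$ is the corresponding composition of the $\tau_\pm$, we get
\begin{equation}\label{eq:contract}
|\tau'(h(z))|\le C\kappa^m.
\end{equation}
Since $\tau$ is univalent on $\Lambda$, Koebe's distortion theorem gives the second point.

\emph{5. The set $h(L)$ is bounded.} An orbit of $\beta$ in $\D$ visits $L$ finitely many times. By \eqref{eq:tiles}, each point of $L$ is therefore joined to $0$ by a finite sequence of sets, each meeting the previous one. The $m$-th set is the image of $K^+$ or $K^-$ under a composition of $m$ maps $t_j^\pm$. By Step~2, \eqref{eq:contract} at $z=0$ and Koebe's theorem, its image under $h$ has diameter $O(\kappa^m)$. So $h(L)$ is bounded, and relatively compact in $\Lambda$.

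\emph{6. Continuity.} A sequence tending to $1$ outside the sepals lies in sets $\beta_\pm^j(Q^\pm)$ with $j\to\infty$. Their images $\tau_\pm^j(h(Q^\pm))$ have bounded hyperbolic diameter in $\Lambda$. They contain the points $h(\beta_\pm^j(0))$, whose imaginary parts tend to $+\infty$ by Step~2. On any upper half-plane, the hyperbolic metric of $\Lambda$ dominates a multiple of the Euclidean one. Hence $\Im h(z)\to+\infty$ as $z\to1$ in $\D$.

The argument of Step~2 now gives $h(z)\to x$ as $z\to-1$ in $\D$. Applying the $\tau_\pm$, we get a limit at every iterated preimage of $-1$. Any other point of $\partial\D\setminus\{1\}$ visits the open left semicircle infinitely often. Pulling back $L$ at these visits gives neighbourhoods of the point in $\D$. Their images under $h$ have diameters tending to $0$, by Step~5, \eqref{eq:contract} and Koebe's theorem.
\end{proof}

\subsection{Moving along a side}

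Fix a parameter $c_*\in\cW_\infty$ as in Proposition~\ref{prop:base}, and write $h_*=h_{c_*}$.

\begin{proposition}\label{prop:motion}
Let $c\in\cW_\infty$.
\begin{enumerate}
\item There is a quasiconformal homeomorphism $\chi$ of $\C$, commuting with the translation by $1$, such that $h=\chi\circ h_*$. Hence $h$ extends continuously to $\ov\D\setminus\{1\}$, its real part is bounded, and $\Im h(z)\to+\infty$ as $z\to1$.
\item The critical point $c$ is not in the closure of any virtual basin.
\item For $z\in\ov\D\setminus\{0,1,-1\}$, the map $G$ is defined and locally injective near $h(z)$. The derivative $\psi'$ does not vanish on $\ov U$. The point $x=h(-1)$ satisfies $f(\psi(x))=0$ and $f'(\psi(x))\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\Delta\subset\cW_\infty$ be a small disk over which the Fatou coordinates are chosen holomorphically. On a petal $P_A$ we have $h_c=\ell_c\circ(\Phi+a(c))$. The constant $a(c)$ is determined by the critical orbit, and is holomorphic in $c$. So the Taylor coefficients of $h_c$ at a point of $P_A$ are holomorphic in $c$. By Koebe's theorem, the univalent maps $h_c$ are then locally uniformly bounded. Moving that point to the centre of $\D$ and summing the Taylor series, we see that $h_c(z)$ is holomorphic on $\Delta\times\D$.

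The injective maps $\ee\circ h_c$ omit $0$ and $\infty$. They define a holomorphic motion, which extends to the sphere and fixes these two points. Lifting by $\ee$, we get a map $\chi$ between any two parameters of $\Delta$. We compose such maps along a chain of disks from $c_*$ to $c$. The real part of $h$ is bounded near $1$ because the image of a small neighbourhood of $1$ in $\D$ is connected and high.

2. Over $\Delta$, each virtual basin is the image of $\D$ under a map of the form
\[v_c(z)=f_c^i\circ\psi_c\big(R_c^l(h_c(z))+j\big).\]
The functions $c\mapsto v_c(z)-c$ are holomorphic, locally uniformly bounded, and do not vanish. If a sequence of them tends to $0$ at one point, then by Hurwitz's theorem a subsequence tends to $0$ on all of $\Delta$. So the set of $c\in\cW_\infty$ for which the claim fails is open and closed. It does not contain $c_*$, so it is empty.

3. Only boundary points $z\ne\pm1$ need an argument. Along the radius ending at $z$, the map $G\circ h$ has the finite limit $h(\beta(z))$. Since $R$ has no asymptotic value, neither has $G$. Therefore $h(z)\in\dom G$.

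Suppose that $h(z)$ is critical for $G$. Then some $w=R^l(h(z))$ is critical for $R$, so some $f^i(\psi(w+j))$ is a critical point of $f$. This point is in the closure of a virtual basin, so it is $1$. But then $\ee(h(z))$ is in the basin of $0$ for $g$. This is impossible for a boundary point of an immediate basin.

If $\psi'(w)=0$ with $w\in\ov U$, a critical point of $f$ lies in the closure of a virtual basin that precedes $\psi(U)$ in its chain. It cannot be $c$. It cannot be $1$ either, since the virtual basins are disjoint open sets. Finally $f(\psi(x))=0$ by \eqref{eq:even}. So $\psi(x)\ne1$, and $\psi(x)\neq c$ by the second point.
\end{proof}

\subsection{Inverse branches and their perturbations}

We now fix $c\in\cW_\infty$ and a sequence $c_n\to c$. By Proposition~\ref{prop:motion} and Theorem~\ref{thm:implosion}, for large $n$ the derivative $\psi_n'$ does not vanish within some fixed distance of $U$.

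\begin{lemma}\label{lem:branches}
For every $\delta>0$ there is $\rho>0$ with the following property. For $z\in\D$ with $|z|\ge\delta/2$, and for $n$ large independently of $z$, there are univalent maps $\gamma_z$ and $\gamma_{n,z}$ on $D(h(\beta(z)),\rho)$ such that
\[\gamma_z\circ h\circ\beta=h\ \text{ near }z,\qquad F_n\circ\psi_n\circ\gamma_{n,z}=\psi_n.\]
They are uniformly Lipschitz, and $\gamma_{n,z}-\gamma_z\to0$ uniformly in $z$. The branches attached to nearby values of $z$ agree on their common domain. For $z$ in a neighbourhood of $1$ that does not depend on $\delta$, they are $G^{-1}$ and $G_n^{-1}$.
\end{lemma}

\begin{proof}
Near $1$ we take $G^{-1}$ and $G_n^{-1}$, and use \eqref{eq:high}.

For $z$ near $-1$, the point $h(\beta(z))$ is high and $h(z)$ is close to $x$. We set
\[\gamma_{n,z}=\psi_n^{-1}\circ f_n^{-1}\circ f_n\circ\psi_n\circ G_n^{-1},\]
and define $\gamma_z$ by the same formula without the index $n$. Here $f_n^{-1}$ is the branch from a neighbourhood of $0$ to a neighbourhood of $\psi(x)$, and $\psi_n^{-1}$ is the branch with values near $x$. These branches exist and converge by Proposition~\ref{prop:motion}. The first identity follows from \eqref{eq:even}. The second holds because $F_n$ factors through $f_n$. The convergence is uniform since $\psi_n\to\psi$ uniformly on half-strips.

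The remaining $z$ lie in a compact subset of $\ov\D\setminus\{0,1,-1\}$. Near $h(z)$, the map $\psi\circ G$ is injective and is the limit of $F_n\circ\psi_n$. We let $\gamma_z$ be the local inverse of $G$, and let $\gamma_{n,z}(w)$ be the unique solution $w'$ of $F_n(\psi_n(w'))=\psi_n(w)$ close to $\gamma_z(w)$. Compactness gives the uniform statements. Uniqueness shows that the three definitions agree on their compact overlaps.
\end{proof}

Choose a petal $P=P_A$, with $A$ not an integer, inside the neighbourhood of $1$ given by the lemma. Let $m_0$ be the first time at which the orbit of $0$ enters $P$, and put
\[P'=\beta^{-m_0}(P).\]
This set is open, forward invariant, and contains $[0,1)$. We fix a small $\delta>0$ such that all points of $D(0,\delta)$ enter $P$ exactly at time $m_0$.

Call \emph{block} a backward orbit $z_0,z_1,\dots,z_j$ of $\beta$ in $\D\setminus P'$ such that $z_1,\dots,z_{j-1}\notin L$. Its branch is $\gamma_{z_j}\circ\dots\circ\gamma_{z_1}$. Its perturbed branch is the corresponding composition of the $\gamma_{n,z_i}$.

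\begin{lemma}\label{lem:blocks}
There are $\rho_1>0$ and $C_1\ge1$ such that the branch of every block is defined, univalent and $C_1$-Lipschitz on $D(h(z_0),\rho_1)$. For large $n$ the perturbed branches are defined on the same disks, and they converge uniformly over all blocks.
\end{lemma}

\begin{proof}
If $j\ge2$, then $z_i=\beta_\pm^i(z_0)$ for $i<j$, with one fixed sign. The iterates $\beta_\pm^i$ tend to $1$ uniformly on $\D^\pm\setminus P'$. Indeed $\beta_\pm$ extends to a self-map of the sphere slit along $[1/3,3]$, whose iterates tend to $1$ locally uniformly. Near $1$, the set $\D^\pm\setminus P'$ lies in a repelling petal of $\beta$.

So there is $i_0$, independent of the block, such that $h(z_{i_0})$ satisfies the hypothesis of the second point of Lemma~\ref{lem:germs} whenever $j>i_0$. Here we use that this point belongs to $U\setminus h(P)$. The branch is thus a composition of at most $i_0+1$ maps from Lemma~\ref{lem:branches} and one iterate of $G^{-1}$ from Lemma~\ref{lem:germs}. The same holds for the perturbed branch.
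\end{proof}

The next lemma transports the contraction from $c_*$ to $c$. For $s>0$ and $z\in L$, put
\[\varrho_s(z)=|\chi(h_*(z)+s)-h(z)|,\qquad D_s(z)=D\big(h(z),\varrho_s(z)\big).\]
Since $h_*(L)$ is bounded, $\varrho_s$ has a positive lower bound on $L$, and tends to $0$ uniformly as $s\to0$.

\begin{lemma}\label{lem:transport}
There is $m\ge1$ such that the following holds for all small $s$. Let $z$ and $z'$ be joined by $m$ consecutive blocks, all of whose endpoints are in $L$, and let $\Gamma$ be the composition of their branches. Then
\[\Gamma(D_s(z))\subset D\big(h(z'),\tfrac12\varrho_s(z')\big).\]
\end{lemma}

\begin{proof}
Let $\eta$ be the quasisymmetry function of $\chi$, with $\eta(1)\ge1$. Choose $m$ so that
\[9\,\eta(1)\,\eta(C_0\kappa^m)<\tfrac12.\]
By Lemma~\ref{lem:blocks}, $\Gamma$ is univalent on $D(h(z),\rho_1C_1^{-m})$. Take $s<s_0$ so small that $2\eta(1)\varrho_s\le\rho_1C_1^{-m}$ on $L$.

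Follow a path in $\D$ from $z$ towards $1$, and stop at the first point $\tilde z$ with $|h_*(\tilde z)-h_*(z)|=s$. The image of the stopped path under $h$ stays within distance $\eta(1)\varrho_s(z)$ of $h(z)$. Let $t$ be the composition of the $\beta_\pm$ along our backward orbit. The identity $\Gamma\circ h=h\circ t$ holds near $z$, hence along the path by analytic continuation. Proposition~\ref{prop:base} gives $|h_*(t(\tilde z))-h_*(z')|\le C_0\kappa^ms$. Applying quasisymmetry at $h_*(z')$ and at $h_*(z)$, we get
\[|\Gamma(h(\tilde z))-h(z')|\le\eta(C_0\kappa^m)\,\varrho_s(z'),\qquad |h(\tilde z)-h(z)|\ge\varrho_s(z)/\eta(1).\]
By Koebe's theorem, the quotient $|\Gamma(w)-h(z')|/|w-h(z)|$ varies by a factor at most $9$ for $|w-h(z)|\le\eta(1)\varrho_s(z)$. The conclusion follows from the choice of $m$.
\end{proof}

\subsection{The perturbed immediate basin}

\begin{proposition}\label{prop:shadow}
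For large $n$ there are holomorphic maps $h_n:\D\to\C$, converging to $h$ uniformly on $\D$, such that $k_n=\psi_n\circ h_n$ has the following properties:
\begin{enumerate}
\item $F_n\circ k_n=k_n\circ\beta$ and $k_n(0)=1$;
\item $k_n$ is injective on $P$ and maps it into an immediate basin $A_n$ of $f_n$;
\item $F_n'(k_n(z))\ne0$ for $z\ne0$, and $1$ is a simple critical point of $F_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. On the petal.} We may assume that $A$ was chosen so large that $h=\ell\circ(\Phi+a)$ on a petal larger than $P$, whose image lies in a half-strip of Theorem~\ref{thm:implosion}. By \eqref{eq:compact}, $F_n^{m_0}(1)$ tends to $\psi(h(\beta^{m_0}(0)))$. So there are constants $a_n\to a$ such that $h_n=\ell_n\circ(\Phi+a_n)$ satisfies
\[\psi_n(h_n(\beta^{m_0}(0)))=F_n^{m_0}(1).\]
These maps converge to $h$ uniformly on $P$. The second property holds as in Lemma~\ref{lem:persist}.

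\emph{2. Up to the critical point.} We extend $h_n$ to the successive preimages of $P$ by the formula
\begin{equation}\label{eq:pull}
h_n(z)=\gamma_{n,z}\big(h_n(\beta(z))\big),\qquad |z|\ge\delta/2,
\end{equation}
which already holds on $P$. It defines a holomorphic extension as long as $|h_n-h|<\rho$ on the previous set. Any fixed number of steps preserves uniform convergence.

After $m_0-1$ steps, $h_n$ is defined on $\beta(D(0,\delta))$. Local uniqueness of the inverse branches along the critical orbit gives $\psi_n(h_n(\beta(0)))=F_n(1)$. The map $\psi\circ G$ has a simple critical point at $h(0)$. So $F_n\circ\psi_n$ has exactly one critical point near $h(0)$. It is simple, it is sent to $1$ by $\psi_n$, and its critical value is $F_n(1)$. The map $\psi_n\circ h_n\circ\beta$ takes this same value at $0$, with local degree $2$. If $\delta$ was chosen small, it therefore has two lifts by $F_n\circ\psi_n$ on $D(0,\delta)$. We let $h_n$ be the one that converges to $h$. It agrees with \eqref{eq:pull} on the overlap. Thus $h_n$ is defined on $P'$, and converges to $h$ uniformly there.

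\emph{3. The rest of the disk.} Let $0<\varepsilon<\min(\rho,\rho_1)$. Take $m$ and $s$ as in Lemma~\ref{lem:transport}, with $C_1^m\varrho_s<\varepsilon/2$ on $L$. Recall that $\varrho_s$ is bounded below. By Lemmas~\ref{lem:blocks} and~\ref{lem:transport}, for all large $n$, every composition of $m$ perturbed block branches from $z\in L$ to $z'\in L$ sends $D_s(z)$ into $D_s(z')$.

Let $z\notin P'$, and let $z_0$ be the last point of its forward orbit outside $P'$. By Step~2 and \eqref{eq:pull}, $h_n(z_0)-h(z_0)\to0$ uniformly. Cut the backward orbit from $z_0$ to $z$ into blocks at its visits to $L$, and apply \eqref{eq:pull} along it. Up to the first visit, $h_n-h$ tends to $0$ uniformly, by Lemma~\ref{lem:blocks}. So for large $n$, we have $h_n(y)\in D_s(y)$ at the first visit $y$. By induction, this holds again at every $m$-th visit. Every later point is at most $m$ blocks beyond one of these visits, so there
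\[|h_n-h|\le C_1^m\sup_L\varrho_s+o(1)<\varepsilon.\]
All these estimates are independent of $z$. Hence for large $n$ the extension never stops, and $|h_n-h|<\varepsilon$ on $\D$. The extension does not depend on $\varepsilon$, so the convergence is uniform.

The first property holds by construction. For the third, at points with $|z|\ge\delta/2$ we differentiate $F_n\circ\psi_n\circ\gamma_{n,z}=\psi_n$ and use $\psi_n'\ne0$. Near $0$ it follows from Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basins}]
The set $k_n(\D)$ is connected and lies in the parabolic basin, so it is contained in $A_n$. We show that it is all of $A_n$.

Since $k_n$ is injective on $P$, it induces an injective holomorphic map from the cylinder $P/\beta$ to the attracting \'Ecalle cylinder of $A_n$. Both are isomorphic to $\C^*$, so this map is onto. Thus every orbit of $F_n$ in $A_n$ enters $k_n(P)$. This set is open and forward invariant, so it absorbs every compact subset of $A_n$.

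Let $y\in A_n$. Choose a path $\alpha$ in $A_n$ from a point $k_n(z_0)$, $z_0\in P$, to $y$. We may assume that, except possibly at $y$, it avoids the countable set of points whose $F_n$-orbit contains $1$. For large $j$ we have $F_n^j\circ\alpha=k_n\circ\alpha'$, where $\alpha'$ is a path in $P$ starting at $\beta^j(z_0)$. Let $\alpha''$ be a lift of $\alpha'$ by $\beta^j$ starting at $z_0$. Then $\alpha$ and $k_n\circ\alpha''$ are lifts of the same path by $F_n^j$, from the same point. Wherever they agree before the final time, $F_n^j$ is locally injective, by the third property of Proposition~\ref{prop:shadow}. So they coincide, and $y\in k_n(\D)$.

Hence $F_n$ has a single critical point in $A_n$, and it is simple. So $F_n:A_n\to A_n$ has degree $2$, and there is an isomorphism $\tilde k_n:\D\to A_n$ conjugating $\beta$ to it. The self-map $\tilde k_n^{-1}\circ k_n$ of $\D$ fixes $0$ and $\beta(0)$, so it is the identity. Finally $k_n=\psi_n\circ h_n$ converges uniformly to $\psi\circ h$, by Theorem~\ref{thm:implosion} and the uniform continuity of $\psi$ on half-strips.
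\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If the second point failed, there would be a subsequence of parameters $c_n\in\cN_{\theta_n}$ converging to a point of $\cW_0\cup\cW_\infty$. By the symmetry $c\mapsto1/c$, we may assume that the limit is in $\cW_\infty$. For $c_n\in\cN_{\theta_n}$, the first return map to an immediate basin has degree $3$ or $4$. This contradicts Theorem~\ref{thm:basins}.
\end{proof}

\section{Maps cover-equivalent to a renormalization}\label{sec:cover}

We recall two notions from \cite{CR}. Let $\tau=d_m\circ\dots\circ d_1$ denote a finite sequence of integers $d_j\ge2$. A parabolic map with one cycle of attracting axes belongs to $\Dyn_\tau$ if its first return to an immediate basin is conjugate to a composition of Blaschke products of these degrees. A sequence $\tau'=d'_l\circ\dots\circ d'_1$ is a \emph{descendant} of $\tau$ if each number $d'_i-1$ can be assigned to an index $j$, so that those assigned to $j$ add up to at most $d_j-1$.

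Ch\'eritat and Roesch proved that the renormalization of a map in $\Dyn_\tau$ has a descendant type. They asked whether this depends only on its covering properties. It does.

\begin{theorem}
Let $g$ be a parabolic renormalization of a map $f\in\Dyn_\tau$. Let $W\subset\C$ be an open set containing $0$, and let $\xi:W\to\dom g$ be an isomorphism. Assume that $k=g\circ\xi$ has a parabolic fixed point at $0$ with one cycle of attracting axes. Then $k\in\Dyn_{\tau'}$ for a descendant $\tau'$ of $\tau$.
\end{theorem}

\begin{proof}
Replace $f$ by its first return to the immediate basin $B$. The first point of Proposition~\ref{prop:CR} is proved in \cite{CR} for all such maps. We will also use the following fact (\cite{CR}, Section~3.5). For a holomorphic function on a simply connected plane domain, the components of the preimage of a simply connected domain are simply connected, and so are the parabolic immediate basins.

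Thus the immediate basins $A_i$ of $k$, indexed cyclically, are simply connected subsets of $\C^*$. The set $\xi(A_i)$ is a component of $g^{-1}(A_{i+1})$, and it avoids $0$. Let $U$ be a lift of $\xi(A_i)$ by $\ee$, and let $U'$ be the lift of $A_{i+1}$ containing $R(U)$. For $j\in\Z$, let $V_j$ be the component of $\phi^{-1}(U'+j)$ containing $\psi(U+j)$.

The $V_j$ are simply connected. They are pairwise disjoint, also for different values of $i$, because the lifts of the basins of $k$ are. Each $V_j$ is a component of the preimage of $V_{j+1}$ by the proper map $f:B\to B$, so $f:V_j\to V_{j+1}$ is proper. Only finitely many $V_j$ contain a critical point of $f$.

The maps $\psi:U-j\to V_{-j}$ and $\phi:V_j\to U'+j$ are restrictions of branched coverings to components of preimages. So they are branched coverings. For large $j$ they have no critical point, hence they are isomorphisms. Therefore $k:A_i\to A_{i+1}$ is equivalent to $f^{2j}:V_{-j}\to V_j$.

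Now write $f$ on $B$ as a composition of Blaschke products of degrees $d_1,\dots,d_m$. The images of $V_j$ under the partial compositions are components of preimages of $V_{j+1}$. They are simply connected, and the factors map them properly onto one another. In the domain of a given factor, those that belong to different pairs $(i,j)$ are disjoint. So the first return map of $k$ is a composition of proper maps between disks, each of which uses its own set of critical points of one factor. We absorb those of degree one into their neighbours. At least one map remains, since the resulting Blaschke product has a parabolic point with two attracting axes (\cite{CR}, Section~2.4). The remaining degrees form a descendant of $\tau$.
\end{proof}

\end{document}
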